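# The generalized Wilson-Fisher fixed points beyond leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Wilson-Fisher fixed points are the $\phi^{2n}$ deformations of the free $\Box^k$ scalar theories. Gliozzi, Guerrieri, Petkou and Wen obtained their anomalous dimensions and a family of OPE coefficients at leading order in $\epsilon$. We compute the next order for coprime $k$ and $n-1$, with arbitrary $O(N)$ symmetry in the case of the anomalous dimensions. We also obtain the dimensions of the spinning bilinears and the central charges $C_T$ and $C_J$ through $\epsilon^3$. For the elementary field we go one order further and evaluate all four-vertex self-energy graphs in closed form. Together with the known six-loop beta function, this gives the eight-loop, $O(\epsilon^4)$, anomalous dimension of $\phi$ in the tricritical $O(N)$ model.

## 1 Introduction

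Multicritical points form infinite families of interacting conformal field theories (CFTs), each weakly coupled near its own upper critical dimension. The $\epsilon$-expansion [1] applies to all of them, but every order in $\epsilon$ costs $n-1$ loops in a $\phi^{2n}$ theory. Results beyond the first order have therefore mostly been found one model at a time.

Conformal multiplet recombination [2] treats whole families at once. Gliozzi, Guerrieri, Petkou and Wen [3] applied it to the free $\Box^k$ theories in $d=2nk/(n-1)-\epsilon$. They found $\gamma_\phi$ at order $\epsilon^2$, the dimensions of $\phi^p$ and of its $O(N)$ analogues at order $\epsilon$, and the leading term of a family of OPE coefficients. Safari and Vacca [4] then showed that a pure $\phi^{2n}$ fixed point requires $k$ and $n-1$ to be coprime. For one field they also extended the cubic beta function of [5] to all such $k$, which gives the relevant and marginal operators at order $\epsilon^2$. The broken currents [6,7] and, for $k=1$, the central charge [8] are known at order $\epsilon^2$.

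More is known in special cases. The ordinary $\phi^4$ theory is reviewed in [9], and for $n=2$ and general $k$ the field dimension is treated through $\epsilon^4$ in [10]. For $k=1$ and $n=4$, the renormalization group functions of [11] determine $\gamma_\phi$ through $\epsilon^3$. In the tricritical model, $k=1$ and $n=3$, the six-loop calculation of [12], corrected in [13,14], gives the exponents through $\epsilon^3$, while the currents and $C_T$ are known through $\epsilon^2$ [15].

In this work we obtain the following. The first five rows concern general $k$ and $n$, and are new, to our knowledge, outside the special cases just listed.

| Quantity | Previous order | This work |
|---|---|---|
| $\gamma_\phi$ | $\epsilon^2$ | $\epsilon^3$, and $\epsilon^4$ up to one beta-function coefficient, (4.6) |
| Operators without derivatives | $\epsilon$, or $\epsilon^2$ for $N=1$ | $\epsilon^2$ for all $N$, (4.8), and $\epsilon^3$ for $\phi^2$ when $n\ge3$, (6.6) |
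| OPE coefficients of [3], $N=1$ | leading | next-to-leading, (4.11) |
| Spinning bilinears | $\epsilon^2$ | $\epsilon^3$, (6.4) |
| Central charges | $\epsilon^2$ for $C_T$ at $k=1$ | $\epsilon^3$ for $C_T$ and $C_J$, (6.7) |
| $\gamma_\phi$, tricritical $O(N)$ model | $\epsilon^3$ | $\epsilon^4$, (5.2)–(5.5) |

The method rests on the fact that every integrated vertex is conformal up to $O(\epsilon)$. The integrals we need are then fixed by their poles and by their values on a few hyperplanes in the space of exponents. The position-space Dyson equation and the idea of shifting exponents to reach a conformal vertex come from the large-$N$ work [16]. The use of kernel eigenvalues follows the literature on melonic theories [17].

All results are statements about perturbative series. As in [3], we assume conformal invariance of the fixed point when discussing OPE coefficients and central charges.

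Section 2 evaluates the integrals, and Section 3 derives the beta function. Section 4 treats the scalar operators, and Section 5 gives explicit $O(N)$ results. Section 6 deals with spinning operators and central charges, and we conclude in Section 7. The Appendix contains the combinatorics.

## 2 The analytic structure of nearly conformal integrals

Throughout, $k\ge1$ and $n-1\ge1$ are coprime, and

$$\delta=\frac{k}{n-1},\qquad d=2h=2n\delta-\epsilon,\qquad \Delta_0=h-k,\qquad e=d-2n\Delta_0=(n-1)\epsilon .\tag{2.1}$$

Expressions written in terms of $\delta$ are evaluated at $\epsilon=0$. We use the measure $\int_x=\Gamma(h)\pi^{-h}\int d^dx$ and call $|x|^{-2a}$ a line of index $a$. Integrals are defined by analytic continuation.

### 2.1 Chains and stars

Let $A_\ell(a)=\Gamma(h-a+\ell)/\Gamma(a)$ and $A=A_0$. For a null vector $\zeta$,

$$\int_x \exp(ip\cdot x)\,\frac{(\zeta\cdot x)^\ell}{|x|^{2a}}=\Gamma(h)A_\ell(a)\,(i\zeta\cdot p/2)^\ell\,|p/2|^{2a-d-2\ell}.\tag{2.2}$$

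A chain of two lines is therefore a line of index $a+a'-h$, multiplied by

$$C(a,a')=\Gamma(h)A(a)A(a')A(d-a-a').\tag{2.3}$$

For $a_1+a_2+a_3=d$ we also have the star-triangle relation

$$\int_z\prod_{i=1}^3|z-x_i|^{-2a_i}=C(a_1,a_2)\,|x_{12}|^{2a_3-d}|x_{13}|^{2a_2-d}|x_{23}|^{2a_1-d}.\tag{2.4}$$

A line of index $h-\eta$ behaves as $1/\eta$ times a delta function. Expanding the gamma functions gives

$$C(h-\eta,a)=\frac1\eta+J(a)+D(a)\eta+\dots,\qquad C(h-\eta,h-\eta')=\Big(\frac1\eta+\frac1{\eta'}\Big)(1+q\eta\eta'+\dots),\tag{2.5}$$

where

$$\begin{aligned}B(a)&=\psi(a)+\psi(h-a), & J(a)&=\psi(1)+\psi(h)-B(a),\\ q&=\psi'(h)-\psi'(1), & 2D(a)&=J(a)^2-q+B'(a).\end{aligned}\tag{2.6}$$

We will also need

$$\begin{gathered}\Gamma(h)^2A(\Delta_0+\eta)A(d-\Delta_0-\eta)=-\frac{\kappa}{\eta}\,(1+\Lambda\eta+\dots),\\ \kappa=\frac{(-1)^{k+1}(h-k)_k}{k\,(h)_k},\qquad \Lambda=\frac1k+\psi(h+k)-\psi(h-k).\end{gathered}\tag{2.7}$$

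The value of $\kappa$ at $\epsilon=0$ is denoted by $\kappa_0$.

### 2.2 Singularities of the kite integral

With $|x-y|=1$, consider

$$I=\int_z\int_w\frac{1}{|z-w|^{2a_0}\,|x-z|^{2a_1}\,|y-w|^{2a_2}\,|x-w|^{2a_3}\,|y-z|^{2a_4}} .\tag{2.8}$$

We need its value $I_{r;st}$, up to $O(e)$, at

$$a_0=r\Delta_0,\qquad a_1=a_2=s\Delta_0,\qquad a_3=a_4=t\Delta_0,\qquad r+s+t=2n.$$

For general indices define

$$\begin{aligned}e_x&=d-a_0-a_1-a_3,& e_y&=d-a_0-a_2-a_4,\\ e_z&=d-a_0-a_1-a_4,& e_w&=d-a_0-a_2-a_3 .\end{aligned}$$

They satisfy $e_x+e_y=e_z+e_w$, and all four equal $e$ at the point of interest.

The integral is meromorphic in the indices. Its poles are simple and lie on the hyperplanes where a set of points collapses, or goes to infinity, with a non-negative even degree of divergence [18]. Take first $r,s,t\ge1$. There is no divergence at infinity. By coprimality, a bundle of at most $2n-2$ lines is singular only if it has exactly $n$ lines.

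The remaining poles are at $e_x=0$ and $e_y=0$, where $z$ and $w$ approach $x$ or $y$ together. Their residues are the chains $C(a_1,a_0)$ and $C(a_4,a_0)$, and at $e_y=0$ the latter equals $C(a_2,a_0)$. In addition, (2.4) and (2.3) give the exact value

$$I\big|_{e_z=0}=C(a_1,a_0)\,C(h-e_x,h-e_y).\tag{2.9}$$

There are three cases.

**None of $r,s,t$ equals $n$.** Write
$$I=\frac{C(a_1,a_0)}{e_x}+\frac{C(a_4,a_0)}{e_y}+R,$$
with $R$ analytic. On $e_z=0$ the two chains coincide, and (2.9) gives $R=C(a_1,a_0)\,q\,(e_x+e_y)+\dots$. Hence $R$ vanishes at $\epsilon=0$, and

$$I_{r;st}=K_{rst}(e)\Big[\frac2e-B(s\delta)-B(t\delta)\Big],\qquad K_{rst}(e)=\Gamma(h)A(r\Delta_0)A(s\Delta_0)A(t\Delta_0).\tag{2.10}$$

We abbreviate $K_{rst}=K_{rst}(0)$.

**The case $r=n$.** Put $a_0=h-\eta$ and use the same decomposition. Now $\eta R$ is analytic, and we need it to first order. On $e_z=0$ it equals $q(e_x+e_y)$. On $\eta=0$ the central line is a delta function, so $\eta I=C(h-e_x,h-e_y)$, which gives the same expression. A linear function is determined by its values on two hyperplanes. Thus $R=4q$ at $\eta=e/2$, and

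$$I_{n;st}=\frac4{e^2}+\frac{J(s\Delta_0)+J(t\Delta_0)}{e}+\frac12J(s\delta)^2+\frac72q .\tag{2.11}$$

**The case $s=n$.** Put $a_1=h-\eta_1$ and $a_2=h-\eta_2$, and write
$$I=\frac{C(a_1,a_0)}{e_x}+\frac{C(a_2,a_0)}{e_y}+\frac{R}{\eta_1\eta_2}.$$
We need the analytic function $R$ to second order at fixed $a_0$ and $h$.

On $\eta_1=0$ we have $\eta_1I=C(h-e_x,h-\eta_2)$, so $R=1+q\eta_2e_w$. Likewise $R=1+q\eta_1e_z$ on $\eta_2=0$. On $e_z=0$, where $e_y=\eta_2-\eta_1$, eq. (2.9) gives $R=1+q\eta_2e_w-D(a_0)\eta_1\eta_2$. A quadratic polynomial is determined by its values on three hyperplanes, so

$$R=1+q(\eta_1e_z+\eta_2e_w)-D(a_0)\eta_1\eta_2+\dots$$

This also takes the correct value on a fourth hyperplane, $e_w=0$. Setting $\eta_1=\eta_2=e/2$ we find

$$I_{r;nt}=\frac8{e^2}+\frac{2J(r\Delta_0)}{e}+4q .\tag{2.12}$$

Finally, for $t=0$ the kite is a double chain:

$$I_{r;s0}=\frac{\Gamma(h)^2A(r\Delta_0)A(s\Delta_0)^2}{A(s\Delta_0-e)},\qquad I_{n;n0}=\frac{12}{e^2}+9q,\qquad I_{2n-1;1,0}=-\frac\kappa e(1+\Lambda e).\tag{2.13}$$

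## 3 Generalized free field theories and their deformations

The free fields have propagator $\delta_{ij}G$, with $G=|x|^{-2\Delta_0}$. We add $\int_xV$ to the action, where $V=gU$ and $U=(\phi_i\phi_i)^n$, and use minimal subtraction. Our normalizations rescale the usual coupling by a regular function of $\epsilon$. This changes the renormalization group functions only by a constant rescaling of $g$.

Subscripts $i,j,\dots$ on a polynomial denote derivatives with respect to the field. The Wick contractions of two and three polynomials are

$$\begin{aligned}(P,Q)_r&=\frac{(\partial_1\cdot\partial_2)^r}{r!}P(\phi_1)Q(\phi_2),\\ T_{rst}(P,Q,R)&=\frac{(\partial_1\cdot\partial_2)^r(\partial_1\cdot\partial_3)^s(\partial_2\cdot\partial_3)^t}{r!\,s!\,t!}P(\phi_1)Q(\phi_2)R(\phi_3),\end{aligned}\tag{3.1}$$

evaluated at $\phi_1=\phi_2=\phi_3=\phi$. For $r+s+t=2n$ we define numbers $b_2$, $\sigma$ and $W_{rst}$ by

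$$(U,U)_n=b_2U,\qquad (U_i,U_j)_{2n-1}=\sigma\delta_{ij},\qquad T_{rst}(U,U,U)=W_{rst}U .\tag{3.2}$$

They are given for all $N$ in the Appendix. For $N=1$,

$$b_2=\frac{(2n)!^2}{n!^3},\qquad\sigma=2n\,(2n)!,\qquad W_{rst}=\frac{(2n)!^3}{(r!\,s!\,t!)^2}.\tag{3.3}$$

The Leibniz rule applied to $((U,U)_n,U)_n$ gives $\sum_{s=0}^nW_{n,s,n-s}=b_2^2$.

Below, $\sum'$ runs over ordered positive triples with $r+s+t=2n$ and no entry equal to $n$. The sum $\sum_s$ runs over $1\le s\le n-1$, with $t=n-s$.

A subgraph with $v$ vertices and $L$ lines has degree of divergence $2\delta\,(L-(v-1)n)$. By coprimality it has an overall pole only if $L-(v-1)n$ is a non-negative multiple of $n-1$. A counterterm with $l$ loops and simple pole $\rho/e$ contributes $l\rho/(n-1)$ to the beta function. Through cubic order the poles are as follows.

- A bundle of $n$ lines has the pole $2/e$ and needs the counterterm $(V,V)_n/e$.
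- A bundle of $2n-1$ lines has the pole $-(\kappa_0/e)\,G^{-1}$, by (2.2) and (2.7), where $G^{-1}$ is the kinetic operator. It gives $\gamma_\phi=\kappa_0\sigma g^2+\dots$
- A triangle in $\sum'$ has the pole $K_{rst}/e$, by (2.3).
- A triangle $(n,s,t)$ has, after subtraction of its subdivergence, the poles $(2/e+J)/e-4/e^2$. The graph $(n,n,0)$ factorizes and has no simple pole.

Triangles enter with the factor $-1/3!$. Hence

$$\beta_V=-eV+2n\gamma_\phi V+(V,V)_n-\frac13{\sum}'K_{rst}T_{rst}(V,V,V)-\sum_sJ(s\delta)\,T_{nst}(V,V,V).\tag{3.4}$$

For one field this is the result of [4,5]. We write

$$\begin{gathered}\beta=-eg+b_2g^2-b_3g^3+b_4g^4+\dots,\\ b_3=\frac13{\sum}'K_{rst}W_{rst}+\sum_sJ(s\delta)W_{nst}-2n\kappa_0\sigma .\end{gathered}\tag{3.5}$$

At unit renormalization scale the bare coupling is

$$g_0=g+\frac{b_2}{e}g^2+\Big(\frac{b_2^2}{e^2}-\frac{b_3}{2e}\Big)g^3+\dots\tag{3.6}$$

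## 4 The interacting fixed points

Let $\mathcal G$ be the full propagator and $\Sigma$ the self-energy, so that $\Sigma=-\mathcal G^{-1}$ at separated points. The product $S=|x|^{2d}\mathcal G(x)\Sigma(x)$ is unchanged by field renormalization, so it is a finite function of $g$. At the fixed point $\mathcal G$ is a line of index $\Delta_\phi=\Delta_0+\gamma_\phi$. Then (2.2) and (2.7) give

$$S=-\frac1{\Gamma(h)^2A(\Delta_\phi)A(d-\Delta_\phi)}=\frac{\gamma_\phi}{\kappa}\,(1-\Lambda\gamma_\phi+\dots).\tag{4.1}$$

We evaluate $S$ at $|x|=1$.

### 4.1 A first example

Take $k=N=1$ and $n=2$. Then $b_2=72$, $\sigma=96$ and $b_3=3264$, so the fixed point is at $72g=\epsilon+\frac{17}{27}\epsilon^2+\dots$

The only three-vertex self-energy graph contains a chain of two double lines. It gives $S=\sigma g_0^2(1-2b_2g_0/e)$, which by (3.6) is $\sigma g^2$ to this order. Since $\kappa=(2-\epsilon)/(4-\epsilon)$,

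$$\gamma_\phi=\kappa\sigma g^2=\frac{\epsilon^2}{108}\Big(1+\frac{109}{108}\epsilon+\dots\Big),$$

which is the known three-loop value [9].

### 4.2 The $\phi^{2n}$ critical points

Closing the external line of a self-energy graph produces a vacuum graph with $2n$-valent vertices. The weight of the former follows by counting the lines that can be cut, using $(U,U)_{2n}=N\sigma/2n$.

With three vertices, all three bundles have $n$ lines. The weight is $\sigma b_2/2$ and the integral is $C(h-\frac e2,h-\frac e2)$.

With four vertices, opposite edges of the tetrahedron carry equal numbers of lines $r,s,t$, with $r+s+t=2n$. Cutting a line of an $r$-bundle gives the kite $I_{r;st}$ with weight $\sigma\,rW_{rst}/4n$. We omit $r=2n$, which is disconnected, and $s$ or $t$ equal to $2n-1$, which is one-particle reducible. The terms with $r=2n-1$ have total relative weight $(2n-1)\sigma$, and the correction to $\mathcal G$ raises this to $2n\sigma$.

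Inserting (2.10)–(2.13) and eliminating $W_{nn0}$ with the sum rule below (3.3), we obtain

$$S=\sigma g_0^2\Big[1-\frac{2b_2}{e}\Big(1+\frac{qe^2}4\Big)g_0+\Big(\frac{3b_2^2}{e^2}+\frac{H(e)}{e}+f\Big)g_0^2+\dots\Big],\tag{4.2}$$

where

$$H(e)=\frac13{\sum}'K_{rst}(e)W_{rst}+\sum_s\Big(\frac12+\frac sn\Big)J(s\Delta_0)W_{nst}-2n\kappa\sigma\tag{4.3}$$

and

$$\begin{aligned}f={}&-\frac1{12n}{\sum}'K_{rst}W_{rst}\sum_{u=r,s,t}(2n-u)B(u\delta)+\frac18\sum_s\big(J(s\delta)^2-3q\big)W_{nst}+\frac94qb_2^2\\&+\frac{\Gamma(h)^2}2\sum_{\substack{2\le r\le 2n-2\\ r\neq n}}A(r\delta)A\big((2n-r)\delta\big)W_{r,2n-r,0}-2n\kappa_0\sigma\Lambda .\end{aligned}\tag{4.4}$$

The symmetry $s\leftrightarrow t$ shows that $H(0)=b_3$. All poles therefore cancel when (3.6) is substituted, leaving

$$S=\sigma g^2\Big[1-\tfrac12q\,e\,b_2g+\big(H'(0)+f-\tfrac32qb_2^2\big)g^2\Big]+O(\epsilon^5).$$

Here $H'(0)$ is a finite sum of polygamma functions, obtained from (4.3) with $dh/de=d\Delta_0/de=-1/(2n-2)$. At the fixed point $e=b_2g+\dots$, so (4.1) yields

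$$\gamma_\phi=\kappa\sigma g^2(1+Xg^2)+O(\epsilon^5),\qquad X=H'(0)+f-2qb_2^2+\kappa_0\sigma\Lambda .\tag{4.5}$$

Solving $\beta=0$ for $g$, we arrive at

$$\boxed{\;\gamma_\phi=\frac{\kappa\,\sigma e^2}{b_2^2}\Big[1+\frac{2b_3}{b_2^2}\,e+\Big(\frac{5b_3^2}{b_2^4}-\frac{2b_4}{b_2^3}+\frac{X}{b_2^2}\Big)e^2\Big]+O(\epsilon^5)\;}\tag{4.6}$$

with $\kappa$ evaluated in $d$ dimensions. Every quantity here except $b_4$ is explicit for all $k$, $n$ and $N$, and $b_4$ first enters at order $\epsilon^4$.

For $N=1$, write $\gamma_\phi=\gamma^{(2)}\epsilon^2+\gamma^{(3)}\epsilon^3+\dots$ The first coefficient, $\gamma^{(2)}=2n(n-1)^2\kappa_0\binom{2n}{n}^{-3}$, is that of [3]. The next is given by

$$\begin{aligned}\frac{\gamma^{(3)}}{\gamma^{(2)}}={}&\frac{2(n-1)\,n!^6}{(2n)!}\Big[\frac13{\sum}'\frac{K_{rst}}{(r!s!t!)^2}+\sum_s\frac{J(s\delta)}{(n!s!t!)^2}\Big]\\&-\frac{4n\gamma^{(2)}}{n-1}-\psi(n\delta)+\frac{\psi(\delta)+\psi(\delta+2k)}2 .\end{aligned}\tag{4.7}$$

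The minimally subtracted function $\gamma_\phi(g)$ does not depend on $\epsilon$. It therefore follows from (4.5), through $g^4$, by setting $e=b_2g-b_3g^2$ inside $\kappa$. This step does not need $b_4$, and it allows two tests.

- For the $\phi^4$ theory, $X=\frac{77}{216}b_2^2$. With $\lambda=24g$ we get $\gamma_\phi=\frac{\lambda^2}{12}-\frac{\lambda^3}{16}+\frac{65\lambda^4}{192}$, the known four-loop function [9]. This tests (2.11) and (2.12).
- The same graphs describe the $\phi^3$ theory in six dimensions, where $2n=3$ and $b_2=0$. There $b_3=108$ and $X=34$. With $\lambda=12g$ we get $\gamma_\phi=\frac{\lambda^2}{12}+\frac{13\lambda^4}{432}$, in agreement with [19]. This tests (2.10).

### 4.3 Composite operators

Let $\mathcal O=(\xi\cdot\phi)^j(\phi^2)^p$, with $\xi$ null, be a traceless $O(N)$ tensor of rank $j$. By symmetry,

$$(U,\mathcal O)_n=b^{\mathcal O}\mathcal O,\qquad T_{rst}(\mathcal O,U,U)=W^{\mathcal O}_{rst}\,\mathcal O,$$

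with coefficients given in the Appendix. Linearizing the vertex terms of (3.4) in $V\to V+\mathcal O$ accounts for all counterterms without derivatives.

A bundle of $2n-1$ lines between $\mathcal O$ and a vertex requires, in addition, the counterterm $-(\kappa_0/e)(\mathcal O,V_i)_{2n-1}G^{-1}\phi_i$. It has $2n-2$ loops, so its residue enters with a factor of 2. The equation of motion $G^{-1}\phi_i=-V_i$ turns it into a multiple of $\mathcal O$. Thus, with $g=e/b_2+b_3e^2/b_2^3$,

$$\begin{aligned}\gamma_{\mathcal O}={}&(2p+j)\gamma_\phi+2b^{\mathcal O}g\\&-g^2\Big[{\sum}'K_{rst}W^{\mathcal O}_{rst}+\sum_sJ(s\delta)\big(W^{\mathcal O}_{stn}+2W^{\mathcal O}_{nst}\big)-2\kappa_0W^{\mathcal O}_{2n-1,0,1}\Big]+O(\epsilon^3).\end{aligned}\tag{4.8}$$

The operator can also mix with operators in which groups of $2n-2$ fields are traded for $2k$ derivatives. Modulo total derivatives and the equation of motion, this mixing is $O(g^2)$ in both directions. Indeed, at order $g$ the only pole that lowers the number of fields is the one just treated, and the only graph that raises it by $2n-2$ is a tree.

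The mixing therefore first affects (4.8) at order $\epsilon^3$, unless one of those operators has the same $O(\epsilon)$ dimension as $\mathcal O$. We exclude such accidental degeneracies here and in the next subsection. They cannot occur for $2p+j\le2n$ or $p\le n-2$, where no such operator exists.

For $\phi^p$ in the single-scalar theory, put $\pi_a=\binom pa/\binom{2n}a$. Then (4.8) becomes

$$\gamma_p=(p+4n\pi_{2n-1})\gamma_\phi+2b_2\pi_ng-g^2\Big[{\sum}'K_{rst}W_{rst}\pi_{r+s}+\sum_sJ(s\delta)W_{nst}(\pi_n+2\pi_{n+s})\Big].\tag{4.9}$$

At $p=2n-1$ this equals $e+\gamma_\phi$, as multiplet recombination requires. For the $\phi^4$ theory the $\epsilon^2$ coefficient is the known $-p(17p^2-67p+47)/324$.

### 4.4 OPE coefficients

We take $N=1$ and consider the coefficients $\lambda_{1,p,p'}$ of [3] for unit-normalized $\phi$, $\phi^p$ and $\phi^{p'}$. Here
$$p'=p+2m+1,\qquad 1\le m\le n-1,\qquad p\ge n-m-1,$$
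and neither $p$ nor $p'$ equals $2n-1$.

With $\phi^p$ at the origin and $\phi^{p'}$ at infinity, the three-point function is $\lambda_{1,p,p'}|x|^{-2a}$, where $2a=\Delta_\phi+\Delta_{\phi^p}-\Delta_{\phi^{p'}}$. By (2.2),

$$G^{-1}|x|^{-2a}=\frac{(a)_k(\Delta_0-a)_k}{\Gamma(h)A(\Delta_0)}\,|x|^{-2a-2k}.$$

As in the leading-order calculations of [20], we use the equation of motion $G^{-1}\phi=-2ng\,\phi^{2n-1}$, whose relative corrections are $O(g^2)$. It then suffices to know $\langle\phi^{2n-1}\phi^p\phi^{p'}\rangle$ to first order in $g$.

Let the vertex be joined to the three operators by $r$, $s$ and $t$ lines. Relative to the free correlator its weight is $-g\,\omega_{rst}$, where

$$\omega_{rst}=\frac{(2n)!}{r!\,s!\,t!}\;\frac{(n-m-1)!\,(n+m)!\,(p+m+1-n)!}{(t-m-1)!\,(s+m)!\,(p+m+1-2n+r)!}.\tag{4.10}$$

The weight vanishes when a factorial has a negative argument. Let $\hat K_{rst}$ be the constant term of the subtracted integral.

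If $r,s,t$ are positive and different from $n$, then $\hat K=K$ by (2.4). If they are positive and one equals $n$, shifting another index by $e$ makes the star conformal and changes the finite part only by a logarithm. Then (2.5) gives $\hat K=J(u\delta)$, where $u$ is either of the other two entries.

If one entry is zero, the integral is a chain, and it has no constant term unless $t=2n-1$. For the same reason the norms of the operators have no $O(g)$ correction.

The graphs with $t=2n-1$ need more care. Let $\phi^{p'}$ sit at $x_3$. In these graphs it couples to $M=p'-2n+2$ fields at points $y_i$, and one propagator is replaced by $-\kappa_0|y_i-x_3|^{-d}$. The product of propagators is thus multiplied by $-\kappa_0\sum_i|\tilde y_i|^{2k}$, where $\tilde y$ is the inversion of $y$ about $x_3$.

The primary operator also contains $O(g)$ terms with $M$ fields and $2k$ derivatives. They add to $\sum_i|\tilde y_i|^{2k}$ a polynomial annihilated by every $\Box_i^k$. The primary condition says that the total is invariant under translations of the $\tilde y_i$.

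In our correlator $M_1=m+1$ of the points coincide, and so do the other $M_2=p+m+2-2n$. The total polynomial then reduces to $\chi\,|\tilde y-\tilde y'|^{2k}$.

- For $M_2=0$, translation invariance gives $\chi=0$. For $M_2<0$ these graphs are absent.
- For $M_2=1$, acting with $\Box^k$ on the single point gives $\chi=1$.
- For $k=1$ the polynomial is uniquely $\sum_{i<j}|\tilde y_i-\tilde y_j|^2/(M-1)$, so $\chi=M_1M_2/(M-1)$.

The net effect is to set $\hat K_{1,0,2n-1}=-\kappa_0\chi/M_1$ and $\hat K_{0,1,2n-1}=0$. Admixtures in $\phi^p$ cannot be fully contracted. Admixtures in $\phi^{p'}$ with still fewer fields have at most one line to $\phi^{2n-1}$, and they drop out by the same translation and $\Box^k$ arguments.

We conclude that, for all $p$ when $k=1$ and for $p+m\le2n-1$ when $k>1$,

$$\lambda_{1,p,p'}=-\frac{g\,\Gamma(h)A(\Delta_0)\,(2n)!\,\sqrt{p!\,p'!}}{(n-m-1)!\,(n+m)!\,(p+m+1-n)!}\;\frac{1-g\sum_{r+s+t=2n}\omega_{rst}\hat K_{rst}+O(\epsilon^2)}{(a)_k\,(\Delta_0-a)_k}.\tag{4.11}$$

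For the $\phi^4$ theory this gives the known $\lambda^2_{\phi\phi\phi^4}=\frac{\epsilon^2}{54}-\frac{47\epsilon^3}{1458}$ [9]. For the tricritical Ising model it gives

$$\lambda^2_{\phi\phi\phi^4}=\frac{3\epsilon^2}{200}\Big[1+\Big(\frac{493}{125}+\frac{27\pi^2}{40}\Big)\epsilon+O(\epsilon^2)\Big].\tag{4.12}$$

## 5 $O(N)$ invariant models

### 5.1 The tricritical model at eight loops

Take $k=1$ and $n=3$, and use the coupling $\lambda=24g$ of [14]. Let $P=N^3+34N^2+620N+2720$. In this normalization the Appendix gives

$$\begin{gathered}b_2=4(3N+22),\qquad\kappa_0\sigma=\tfrac16(N+2)(N+4),\qquad W_{222}=3P,\\ W_{411}=9(N+4)(3N+22),\qquad W_{321}=12(5N^2+78N+292),\\ W_{420}=\tfrac34(N+4)(N^2+10N+64).\end{gathered}$$

The constants are $K_{222}=\pi^2/2$, $K_{411}=-1$, $J=2$, $q=\pi^2/3-4$ and $\Lambda=11/3$. Equations (4.3)–(4.5) become

$$X=\frac{\pi^2}{12}(2\ln2-1)W_{222}-\frac32W_{411}+\Big(6-\frac{4\pi^2}9\Big)W_{321}-\frac{\pi^2}2W_{420}+\Big(\frac{\pi^2}{12}-1\Big)b_2^2-\frac{49}3\kappa_0\sigma .\tag{5.1}$$

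Here $\kappa/\kappa_0=1-e/3-e^2/18+\dots$ Setting $Y=X+b_3/3-b_2^2/18$, the eight-loop anomalous dimension is

$$\begin{aligned}\gamma_\phi(\lambda)&=\frac{(N+2)(N+4)}6\,\lambda^2\Big[1-\frac43(3N+22)\lambda+Y\lambda^2\Big]+O(\lambda^5),\\ Y&=\frac{2119N^2+36498N+144408}9-\frac{\pi^2}{24}(11N^3+546N^2+7936N+29632)+\frac{\pi^2\ln2}2P .\end{aligned}\tag{5.2}$$

The first two terms agree with [12,14], as does $b_3=4(53N^2+858N+3304)+\frac12\pi^2P$.

To pass to the fixed point we use the six-loop coefficient of Jack and Osborn, eq. (2.35) of [14]:

$$\begin{aligned}b_4={}&4(1857N^3+45976N^2+367716N+950576)\\&+\tfrac12\pi^2(51N^4+1618N^3+32804N^2+288968N+837184)\\&-3\pi^2\ln2\,(N^4-32N^3-1984N^2-20920N-61440)\\&-210\,\zeta(3)(11N^3+428N^2+4228N+12208)\\&+\tfrac54\pi^4(N^4+64N^3+1352N^2+12248N+36960)\\&+6\,\mathcal C\,(31N^3+1126N^2+11876N+37592).\end{aligned}\tag{5.3}$$

The constant is $\mathcal C=32\beta_D(4)+\frac43\pi^2\beta_D(2)$, with $\beta_D$ the Dirichlet beta function. In $d=3-\epsilon$ we then have

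$$\gamma_\phi=\frac{(N+2)(N+4)\,\epsilon^2}{24(3N+22)^2}\Big[1+\Big(\frac{4b_3}{b_2^2}-\frac23\Big)\epsilon+4\Big(\frac{5b_3^2}{b_2^4}-\frac{2b_4}{b_2^3}+\frac{Y-b_3}{b_2^2}\Big)\epsilon^2\Big]+O(\epsilon^5).\tag{5.4}$$

For the tricritical Ising model this reads

$$\begin{aligned}\gamma_\phi={}&\frac{\epsilon^2}{1000}+\Big(\frac{2279}{375000}+\frac{27\pi^2}{40000}\Big)\epsilon^3\\&+\frac1{250}\Big(\frac{204277}{56250}+\frac{65131\pi^2}{48000}-\frac{27\pi^2\ln2}{80}+\frac{567\zeta(3)}{80}+\frac{81\pi^4}{5120}-\frac{243\,\mathcal C}{400}\Big)\epsilon^4+O(\epsilon^5),\end{aligned}\tag{5.5}$$

or $\gamma_\phi\approx0.001\,\epsilon^2+0.012739\,\epsilon^3-0.007089\,\epsilon^4$.

### 5.2 Further examples

- For $k=1$ and $n=2$ we have $W_{211}/b_2^2=2(5N+22)/(N+8)^2$. With $\lambda=24g$, eq. (4.5) gives the known four-loop term $5(N+2)(100+18N-N^2)\lambda^4/5184$.
- For $k=1$, $n=4$ and $N=1$, eq. (4.7) gives
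$$\frac{\gamma^{(3)}}{\gamma^{(2)}}=\frac{5094189}{343000}+\frac{64\,\Gamma(1/3)^3-54\sqrt3\,\pi+162\ln3}{35},$$
which agrees with the functions of [11].
- Two new cases with $N=1$ are the canonical $\phi^{10}$ theory in $d=\frac52-\epsilon$ and the $\Box^3$ theory with a $\phi^6$ interaction in $d=9-\epsilon$. They have, respectively,
$$\gamma_\phi\approx\frac{\epsilon^2}{500094}(1+117.09\,\epsilon),\qquad\gamma_\phi\approx\frac{7\epsilon^2}{85800}(1+0.962\,\epsilon).$$

## 6 Spinning operators and central charges

### 6.1 Anomalous dimensions

We now consider the bilinears $\phi\,\partial^\ell\Box^m\phi$ with $0\le m<k$ and $\ell\ge1$. They lie in the singlet, traceless symmetric or antisymmetric representation, $R=S,T,A$.

The Bethe-Salpeter kernel is the variation of the skeleton self-energy with respect to $\mathcal G$. Normalize $\mathcal G$ to unit coefficient and vary it by $\theta_{ij}(\zeta\cdot x)^\ell|x|^{\tau-2\Delta_\phi}$, with $\theta$ in the representation $R$. By scale invariance, $\Sigma$ changes by $E_R(\tau,\ell)\,\theta_{ij}(\zeta\cdot x)^\ell|x|^{\tau+2\Delta_\phi-2d}$. Attaching two propagators with (2.2), we find that the twists $\tau$ solve

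$$FE_R=1,\qquad F=\Gamma(h)^2A(\Delta_\phi)^2\,\frac{A_\ell(d-\Delta_\phi-\tau/2)}{A_\ell(\Delta_\phi-\tau/2)} .\tag{6.1}$$

For $\ell\ge1$, the variation of a subgraph attached at a single vertex vanishes by rotation invariance. Through order $g^3$ we therefore need only vary the two- and three-vertex graphs of Section 4.2. The flavour factors, derived in the Appendix, involve

$$w_R=1+2(n-1)z_R,\qquad v_R=y+(n-y)z_R,\qquad (z_S,z_T,z_A)=\Big(1,\frac2{N+2},0\Big),\tag{6.2}$$

with $y$ given in (A.4). There are three contributions.

- The two-vertex graph gives $\sigma w_Rg_0^2$.
- Varying a direct line of the three-vertex graph gives $-\frac12\sigma b_2(w_R-v_R)g^3\cdot\frac4e$.
- Varying a line in either of its $n$-fold bundles gives $-\frac12\sigma b_2v_Rg^3\,(\frac2e+\mathcal J)$ for each bundle. The finite part $\mathcal J$ follows from (2.2).

The poles cancel against (3.6), and at the fixed point

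$$\begin{gathered}E_R=\frac{\gamma_\phi}\kappa\big[w_R-e\,v_R\,\mathcal J(\tau,\ell)+O(\epsilon^2)\big],\\ \mathcal J(\tau,\ell)=\psi(1)+\psi(h)-\psi\big(h-\tfrac\tau2\big)-\psi\big(\ell+\tfrac\tau2\big).\end{gathered}\tag{6.3}$$

The remainder is regular near $\tau=2\delta+2m$. A pole there would be a logarithmic divergence, which requires a spin-$\ell$ operator either of dimension $\tau+\ell$ with at least four fields, or of dimension $d-\tau-\ell$. Coprimality rules out both when $m<k$ and $\ell\ge1$.

Since $E_R=O(\epsilon^2)$, the solution of (6.1) lies within $O(\epsilon^2)$ of the pole of $F$ at $\tau=2\Delta_\phi+2m$. Only the residue of $F$ is then needed. Writing $\tau=2\Delta_0+2m+\gamma^R_{m,\ell}$, we obtain

$$\begin{gathered}\gamma^R_{m,\ell}=2\gamma_\phi\Big[1-f_{m,\ell}\big(w_R-e\,v_R\,\mathcal J(2\delta+2m,\ell)\big)\Big]+O(\epsilon^4),\\ f_{m,\ell}=\frac{(-1)^{k+m+1}k!\,(k-1)!}{m!\,(2k-m-1)!}\,\frac{(h-k)_{2k}}{(h-2k+m+\ell)_{2k}} .\end{gathered}\tag{6.4}$$

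Conservation laws were not imposed, so they test (6.4) for every $k$, $n$ and $N$. The $O(N)$ current has $m=k-1$ and $\ell=1$, where $f_{m,\ell}=w_A=1$ and $\mathcal J=0$. The stress tensor has $m=k-1$ and $\ell=2$, where $f_{m,\ell}=(2n-1+e/\Delta_0)^{-1}$ and $v_S\mathcal J=-1/\delta$. Both anomalous dimensions vanish through $\epsilon^3$.

For the $\phi^4$ theory with $N=1$, eq. (6.4) reproduces the known $\epsilon^3$ term for all $\ell$ [9]. For the singlet currents of the tricritical $O(N)$ model it gives

$$\gamma_\ell=2\gamma_\phi\Big\{1-\frac{15}{4\ell^2-1}\Big[1+\epsilon\Big(\frac{4\ell}{4\ell^2-1}-\frac43+\frac65\psi(\ell+\tfrac12)-\frac65\psi(\tfrac32)\Big)\Big]\Big\}+O(\epsilon^4).\tag{6.5}$$

At large spin and $N=1$, the exchange of $\phi^4$, of dimension $\Delta_4=2-\frac65\epsilon$, requires [21]

$$\gamma_\ell-2\gamma_\phi\simeq-\frac{2\lambda^2_{\phi\phi\phi^4}\,\Gamma(\Delta_\phi)^2\,\Gamma(\Delta_4)}{\Gamma(\Delta_\phi-\Delta_4/2)^2\,\Gamma(\Delta_4/2)^2}\;\ell^{-\Delta_4}.$$

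The independent results (4.12) and (6.5) satisfy this relation through $\epsilon^3$.

### 6.2 The quadratic operators

For $n\ge3$ the scalars $\frac12\theta_{ij}\phi_i\phi_j$ can be reached too. Insert the operator at zero momentum in the two-point function. The graphs kept above contribute (6.4) at $m=\ell=0$. Graphs in which both lines of the operator end on one vertex have a pole-free two-line bundle as a factor, so they need no counterterm.

Two graphs remain. Both are of order $g^3$ and have their external legs on the same vertex. Integrating over the position of the operator gives a factor $K_{1,1,2n-2}$ and leaves a triangle of type $(0,n-1,n+1)$ or $(2,n-1,n-1)$.

The first triangle has no pole, because $A(0)=0$. The second has the pole $2K_{2,n-1,n-1}/3e$, and the graph has $3(n-1)$ loops. By (A.4) and (A.5), its flavour factor $\frac12\theta_{ij}(U,(U_i,U_j)_n)_{2n-2}$ equals $\frac14\sigma b_2u_R$ times the operator, where

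$$u_S=n+(N-1)y,\qquad u_T=\frac{2(n-y)}{N+2}.$$

Therefore

$$\gamma^R_{\phi^2}=\gamma^R_{0,0}+\frac{e\,\gamma_\phi}{2\kappa_0}\,u_R\,K_{1,1,2n-2}\,K_{2,n-1,n-1}+O(\epsilon^4).\tag{6.6}$$

For the tricritical Ising model this is $\frac{4}{125}\epsilon^2+\big(\frac{3866}{46875}+\frac{171\pi^2}{10000}\big)\epsilon^3$, which is the six-loop result [12,15].

### 6.3 Central charges

The spectral density of the disconnected four-point function is $\mathcal N(\tau,\ell)F$. The factor $\mathcal N$ is independent of $\Delta_\phi$, and it is finite and non-zero at $\tau=d-2$ [17]. Summing the ladders replaces $F$ by $1/(F^{-1}-E_R)$.

Conserved currents have $\tau=d-2$ in both the free and the interacting theory, so $\mathcal N$ cancels in ratios. The Ward identities give $C_J\propto\lambda_{\phi\phi J}^{-2}$ and $C_T\propto\Delta_\phi^2\lambda_{\phi\phi T}^{-2}$. Writing $C_1=C_J$ and $C_2=C_T$, and taking the residue, we have

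$$C_\ell\propto\Delta_\phi^{2\ell-2}F^{-1}\,\partial_\tau\ln(FE_R)\big|_{\tau=d-2}.$$

Let $\Psi_\ell=\psi(h+k+\ell-1)-\psi(h-k+\ell-1)$. From (6.1),

$$\begin{aligned}\Delta_\phi^{2\ell-2}F^{-1}&\propto\frac{\Gamma(h-k+\ell-1+\gamma_\phi)\,\Gamma(h+k+\ell-1-\gamma_\phi)\,\Gamma(k+1-\gamma_\phi)}{\Gamma(k-\gamma_\phi)^2\,\Gamma(1-k+\gamma_\phi)}\\&\propto\gamma_\phi\Big[1-\gamma_\phi\Big(\Psi_\ell+\frac1k\Big)+\dots\Big].\end{aligned}$$

Using (6.3) as well,

$$2\,\partial_\tau\ln(FE_R)=\frac1{\gamma_\phi}-\Psi_\ell+\frac1k-e\frac{v_R}{w_R}\big(\psi'(1)-\psi'(h+\ell-1)\big)+O(\epsilon^2).$$

The free theory in the same dimension is the limit $\gamma_\phi\to0$ of the product. Hence

$$\frac{C_\ell}{C_\ell^{\rm free}}=1-\gamma_\phi\Big[2\Psi_\ell+e\frac{v_R}{w_R}\big(\psi'(1)-\psi'(h+\ell-1)\big)\Big]+O(\epsilon^4),\tag{6.7}$$

where $v_R/w_R=y$ for $C_J$ and $v_R/w_R=n/(2n-1)$ for $C_T$.

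For the $\phi^4$ theory, (6.7) gives the known results [22]

$$\frac{C_T}{C_T^{\rm free}}\Big|_{N=1}=1-\frac{5\epsilon^2}{324}-\frac{233\epsilon^3}{8748},\qquad\frac{C_J}{C_J^{\rm free}}=1-\frac{3(N+2)\epsilon^2}{4(N+8)^2}-\frac{(N+2)(N^2+132N+632)\epsilon^3}{8(N+8)^4}.$$

For the tricritical Ising model it gives

$$\frac{C_T}{C_T^{\rm free}}=1-\frac{4\epsilon^2}{1875}-\Big(\frac{13291}{703125}+\frac{13\pi^2}{12500}\Big)\epsilon^3+O(\epsilon^4),\tag{6.8}$$

whose $\epsilon^2$ term agrees with [8].

## 7 Conclusion

We have extended the anomalous dimensions and single-scalar OPE coefficients of [3] by one order, uniformly in $k$ and $n$, and have obtained the spinning bilinears and central charges through $\epsilon^3$. The four-vertex self-energy reduces to gamma and polygamma functions for the whole family. In the tricritical $O(N)$ model this adds a new order to the exponent $\eta=2\gamma_\phi$.

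Some problems remain open. The $\epsilon^4$ term of (4.6) for general $n$ needs $b_4$, whose tetrahedral graphs have no conformal vertex in general. The OPE coefficients with $k>1$ and $p+m\ge2n$ need the mixing with derivative primaries. Theories in which $k$ and $n-1$ share a divisor have derivative interactions [4] and are not covered here.

## Appendix A. Wick contractions for $O(N)$ vector models

Let $u$ be a symmetric matrix with zero diagonal, let $x=\mathrm{diag}(x_a)$, and put $Z=(1-ux)^{-1}$. Gaussian integration gives, for null $\xi$,

$$\begin{aligned}&\exp\Big(\sum_{a<b}u_{ab}\,\partial_a\cdot\partial_b\Big)\exp\Big(\frac12\sum_ax_a\phi_a^2+\xi\cdot\phi_1\Big)\Big|_{\phi_a=\phi}\\&\qquad=(\det Z)^{N/2}\exp\Big(\frac{\phi^2}2\sum_{a,b}x_aZ_{ab}+\xi\cdot\phi\sum_bZ_{1b}\Big).\end{aligned}\tag{A.1}$$

For $3\times3$ matrices, $W^{\mathcal O}_{rst}$ is $2^{p+2n}j!\,p!\,n!^2$ times the coefficient of $u_{12}^ru_{13}^su_{23}^t\,x_1^px_2^nx_3^n\,(\xi\cdot\phi)^j(\phi^2)^p$. For $2\times2$ matrices one finds

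$$(U,\mathcal O)_r=2^rp!\,n!\sum_{2i+a+l=r}\binom ja\frac{2^l\,(\frac N2+j+p+n-r)_i}{i!\,l!\,(p-i-l)!\,(n-i-l-a)!}\;(\phi^2)^{n-r}\,\mathcal O .\tag{A.2}$$

This gives $b^{\mathcal O}$ and $b_2$, as well as $\sigma=n\,4^nn!\,(N/2+1)_{n-1}$.

A shorter formula for $W_{rst}$ follows from writing $U=\langle(v\cdot\phi)^{2n}\rangle/(2n-1)!!$, with $v$ a standard Gaussian vector. Split each $v$ into its components along and orthogonal to $\phi$, and put $\nu_i=(2n-i-1)!!/(2n-1)!!$. Then

$$W_{rst}=\frac{(2n)!^3}{r!\,s!\,t!}\sum_{a,b,c}\frac{\mu_{abc}\,\nu_{a+b}\,\nu_{a+c}\,\nu_{b+c}}{(r-a)!\,(s-b)!\,(t-c)!},\tag{A.3}$$

where $\mu_{abc}$ is the coefficient of $u_1^au_2^bu_3^c$ in $(1-u_1^2-u_2^2-u_3^2-2u_1u_2u_3)^{(1-N)/2}$.

We turn to the factors in (6.2). Define $\tilde b$ by $(U,U)_{n+1}=\tilde b\,(\phi^2)^{n-1}$. Contracting $(U_j,U_l)_n$ with $\phi_j\phi_l$ gives $n^2b_2U$, and its trace is $(n+1)(U,U)_{n+1}$. These two conditions fix

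$$\begin{gathered}(U_j,U_l)_n=nb_2\big[y\,\delta_{jl}(\phi^2)^{n-1}+(n-y)\phi_j\phi_l(\phi^2)^{n-2}\big],\\ y=\frac{(n+1)\tilde b/b_2-n^2}{n(N-1)} .\end{gathered}\tag{A.4}$$

For example, $y=4/(N+8)$ for $n=2$ and $y=(N+10)/(3N+22)$ for $n=3$. At $N=1$ it drops out of the singlet results.

Now let $Q_{jl}=\alpha\,\delta_{jl}(\phi^2)^{n-1}+\alpha'\phi_j\phi_l(\phi^2)^{n-2}$. In a full contraction, multiplication by $\phi_j$ is adjoint to differentiation, so the $\alpha'$ term gives a totally symmetric tensor. Fixing its coefficient by a trace yields

$$(U_{ii'},Q_{jl})_{2n-2}=\frac\sigma{2n}\Big[\alpha\,\delta_{ii'}\delta_{jl}+\alpha'\,\frac{\delta_{ii'}\delta_{jl}+\delta_{ij}\delta_{i'l}+\delta_{il}\delta_{i'j}}{N+2}\Big].\tag{A.5}$$

Contracting with $\theta_{i'l}$ gives $\frac\sigma{2n}(\alpha+\alpha'z_R)\,\theta_{ij}$. The choice $Q_{jl}=U_{jl}$ produces $\sigma w_R$, and the choice (A.4) produces $\frac12\sigma b_2v_R$.

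Finally, differentiating $(U,U)_n=b_2U$ twice gives $(U_{jl},U)_n=\frac12b_2U_{jl}-(U_j,U_l)_n$. This produces the factor $\frac12\sigma b_2(w_R-v_R)$ for the direct lines.

## References

[1] K. G. Wilson and M. E. Fisher, Phys. Rev. Lett. 28 (1972) 240.

[2] S. Rychkov and Z. M. Tan, arXiv:1505.00963.

[3] F. Gliozzi, A. L. Guerrieri, A. C. Petkou and C. Wen, arXiv:1611.10344 and arXiv:1702.03938.

[4] M. Safari and G. P. Vacca, arXiv:1708.09795 and arXiv:1711.08685.

[5] J. O'Dwyer and H. Osborn, arXiv:0708.2697.

[6] F. Gliozzi, arXiv:1711.05530.

[7] Y. Guo and W. Li, arXiv:2305.16916.

[8] J. Henriksson, arXiv:2008.12600.

[9] J. Henriksson, arXiv:2201.09520, and references therein.

[10] L. Fraser-Taliente, arXiv:2604.15420.

[11] J. A. Gracey, arXiv:1703.09685.

[12] J. S. Hager, J. Phys. A 35 (2002) 2703.

[13] L. Ts. Adzhemyan, M. V. Kompaniets and A. V. Trenogin, arXiv:2601.21515.

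[14] I. Jack and H. Osborn, arXiv:2605.19810.

[15] J. Henriksson, arXiv:2501.18711.

[16] A. N. Vasiliev, Yu. M. Pismak and J. R. Honkonen, Theor. Math. Phys. 46 (1981) 104 and 47 (1981) 465.

[17] J. Liu, E. Perlmutter, V. Rosenhaus and D. Simmons-Duffin, arXiv:1808.00612. See also S. Giombi, I. R. Klebanov and G. Tarnopolsky, arXiv:1707.03866, and D. Karateev, P. Kravchuk and D. Simmons-Duffin, arXiv:1809.05111.

[18] E. R. Speer, J. Math. Phys. 9 (1968) 1404 and Ann. Inst. H. Poincaré A 23 (1975) 1.

[19] L. Fei, S. Giombi, I. R. Klebanov and G. Tarnopolsky, arXiv:1411.1099.

[20] K. Nii, arXiv:1605.08868; A. Codello, M. Safari, G. P. Vacca and O. Zanusso, arXiv:1703.04830.

[21] A. L. Fitzpatrick, J. Kaplan, D. Poland and D. Simmons-Duffin, arXiv:1212.3616; Z. Komargodski and A. Zhiboedov, arXiv:1212.4103.

[22] R. Gopakumar, A. Kaviraj, K. Sen and A. Sinha, arXiv:1611.08407; P. Dey, A. Kaviraj and A. Sinha, arXiv:1612.05032.
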